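\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}

\title{On Mori structures of hypersurfaces in products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all Mori fiber spaces birational to a general Fano
hypersurface of degree $(n,\ldots,n)$ in $(\PP^{n})^{k}$ for
$n\geqslant 2k+11$. We also give an exact criterion for the
birational superrigidity of general hypersurfaces in
$\PP^{n}\times T$ fibered into Fano hypersurfaces of index one,
which settles the borderline case left open by Pukhlikov.
\end{abstract}

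\maketitle

\section{Introduction.}
\label{section:introduction}

The birational classification problem for a uniruled
variety\footnote{We work over $\mathbb{C}$. Varieties are
irreducible and projective.} asks for the list of its Mori
structures\footnote{A Mori fiber space is a morphism $\tau:X'\to Z$
of normal varieties with connected fibers such that $X'$ is
$\QQ$-factorial and terminal, $\dim Z<\dim X'$, the relative Picard
rank is $1$, and $-K_{X'}$ is $\tau$-ample. A Mori structure on $X$
is a birational map from $X$ to the total space of a Mori fiber
space. Two Mori structures are identified if the map between their
total spaces induces a birational map of the bases and an
isomorphism of the generic fibers. A Mori fiber space is
birationally superrigid if its total space has only one Mori
structure.}. Rigidity theorems that give such a list are available
for several classes of varieties, among them
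\begin{itemize}
\item smooth Fano hypersurfaces of index one (see \cite{IsMa71}, \cite{Pu98}, \cite{dF13});
\item conic bundles with large discriminant (see \cite{Sa82});
\item many Fano fibrations over $\PP^{1}$ (see \cite{Pu00}, \cite{So01});
\item direct products of general Fano hypersurfaces of index one (see \cite{Pu05});
\item sufficiently twisted Fano fibrations over bases of higher dimension (see \cite{Pu15}, \cite{Pu23}).
\end{itemize}

The twisting conditions of the last item never hold when the total
space is a Fano variety, and they do not reach the boundary of the
rigid range either. For instance, take a general hypersurface of
bidegree $(n,l)$ in $\PP^{n}\times\PP^{m}$, where $n\geqslant 10$
and $m\leqslant\frac{1}{2}(n-7)(n-6)-6$. Pukhlikov proved that its
projection to $\PP^{m}$ is birationally rigid when
$l\geqslant\frac{n}{n-1}(m+1)$. For $l\leqslant m$ the projection
to $\PP^{n}$ is a second Fano fibration, and the case $l=m+1$ is
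stated in \cite[\S 0.3]{Pu15} as an open problem. We solve this
problem, and we also find all Mori structures in the Fano case
$l=m$, provided that the above bounds hold with $n$ and $m$
interchanged as well.

Fix integers $k\geqslant 1$, $e\geqslant 0$ and
$n_{1},\ldots,n_{k}\geqslant 10$. Let $T$ be a smooth variety,
possibly a point. Let $Q$ be a base point free divisor on $T$ such
that $Q-3H_{T}$ is nef for some very ample divisor $H_{T}$. Put
$$
\mathbf{P}=\PP^{n_{1}}\times\cdots\times\PP^{n_{k}}\times\big(\PP^{1}\big)^{e}\times T.
$$
Write $L_{i}$ for the hyperplane class of $\PP^{n_{i}}$, and
$H_{j}$ for the class of a point on the $j$-th copy of $\PP^{1}$.
We keep the same symbols for pull backs of divisors from the
factors. Let $S_{i}$ be the product of all factors of $\mathbf{P}$
other than $\PP^{n_{i}}$, and assume that
\begin{equation}
\label{equation:bound}
\dim S_{i}\leqslant\frac{(n_{i}-7)(n_{i}-6)}{2}-6\quad\text{for}\ i=1,\ldots,k.
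\end{equation}

Let $X$ be a general member of the linear system
\begin{equation}
\label{equation:class}
\Big|\sum_{i=1}^{k}n_{i}L_{i}+2\sum_{j=1}^{e}H_{j}+Q\Big|.
\end{equation}
Each projection $\pi_{i}:X\to S_{i}$ is a Mori fiber space, and its
fibers are hypersurfaces of degree $n_{i}$ in $\PP^{n_{i}}$.
Forgetting the $j$-th copy of $\PP^{1}$ gives a map of degree two,
and hence a birational involution $\iota_{j}$ of $X$. Let
$\Gamma\subset\mathrm{Bir}(X)$ be the group generated by
$\iota_{1},\ldots,\iota_{e}$. It is trivial if $e=0$.

\begin{theorem}
\label{theorem:main} Suppose that $K_{T}+Q$ is pseudo-effective.
\begin{enumerate}
\item If $\phi:X\dasharrow Z$ is a dominant map with uniruled
general fiber, then $\phi\circ\gamma$ factors through $\pi_{i}$ for
some $i$ and some $\gamma\in\Gamma$.
\item The Mori structures on $X$ are exactly the maps
$\pi_{i}\circ\gamma$, where $\gamma\in\Gamma$.
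\item The group $\mathrm{Bir}(X)$ is generated by $\Gamma$ and
$\mathrm{Aut}(X)$.
\end{enumerate}
\end{theorem}

When there is a single projection, the hypothesis is also
necessary.

\begin{theorem}
\label{theorem:criterion} Suppose that $k=1$ and $e=0$. Then
$\pi_{1}:X\to T$ is birationally superrigid if and only if
$K_{T}+Q$ is pseudo-effective.
\end{theorem}

The sufficient condition given by Theorem~5 of \cite{Pu15} is the
pseudo-effectivity of the smaller divisor $K_{T}+(1-1/n_{1})Q$.

\begin{example}
\label{example:borderline} Let $n\geqslant 10$ and $2\leqslant
m\leqslant\frac{1}{2}(n-7)(n-6)-6$. A general hypersurface of
bidegree $(n,l)$ in $\PP^{n}\times\PP^{m}$ is birationally
superrigid over $\PP^{m}$ if and only if $l\geqslant m+1$. In this
case all its birational automorphisms are biregular.
\end{example}

\begin{example}
\label{example:Fano} Let $X$ be a general hypersurface of degree
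$(n,\ldots,n)$ in $(\PP^{n})^{k}$, where $k\geqslant 2$ and
$n\geqslant 2k+11$. For $k=2$ it is enough that $n\geqslant 13$.
Then $X$ is a smooth Fano variety of Picard rank $k$ with exactly
$k$ Mori structures, and $\mathrm{Bir}(X)=\mathrm{Aut}(X)$. It is
not birational to any terminal $\QQ$-factorial Fano variety of
Picard rank $1$. In particular, it is not rational.
\end{example}

\begin{example}
\label{example:Wehler} Let $X$ be a general hypersurface of degree
$(n,2,\ldots,2)$ in $\PP^{n}\times(\PP^{1})^{e}$, where $n\geqslant
10$ and $1\leqslant e\leqslant\frac{1}{2}(n-7)(n-6)-6$. Then the
Mori structures on $X$ form one $\Gamma$-orbit. For $e=1$ there are
two of them (cf.\ \cite{So01}), so the assumption $m\geqslant 2$ in
Example~\ref{example:borderline} cannot be dropped. For $e\geqslant
2$ there are infinitely many. Indeed, by
formula~\eqref{equation:involution} below, the coefficient of
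$L_{1}$ in the pull back of $H_{1}$ by a nonzero power of
$\iota_{1}\iota_{2}$ is positive, so no such power preserves
$\pi_{1}$.
\end{example}

Stable nonrationality of very general hypersurfaces of many
bidegrees is proved in \cite{NiOt22} by degeneration, and cones of
divisors on hypersurfaces in products are studied in \cite{Ot15}.
These methods do not describe the Mori structures. Our results do
not cover every smooth member of~\eqref{equation:class}. The
generality of $X$ is used only through the three conditions listed
at the start of Section~\ref{section:proof}, and the
bound~\eqref{equation:bound} is needed only to apply Pukhlikov's
theorem on the fibers.

As in \cite{Pu15}, inversion of adjunction reduces the problem to
the pseudo-effectivity of an adjoint divisor on a blow up of
$S_{i}$. The numerical estimate for this divisor loses the fraction
$1/n_{i}$ of the twisting, and in the cases above this loss is
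fatal. We show that the estimate is still strong enough for a
Lefschetz type argument. It allows us to test pseudo-effectivity on
the fibers of the complementary projection $X\to\PP^{n_{i}}$, where
nothing is lost, and to use induction on $k$.

\section{Pseudo-effective pairs.}
\label{section:pairs}

A nonempty linear system is called mobile if it has no fixed
components. Let $\MM$ be a mobile linear system on a normal variety
$X$, and let $t\geqslant 0$ be a rational number. Take a resolution
$W\to X$ on which the proper transform $\MM_{W}$ of $\MM$ is free.
We say that the pair $(X,t\MM)$ is \emph{pseudo-effective} if the
divisor $K_{W}+t\MM_{W}$ is pseudo-effective. This does not depend
on $W$, and it remains true when $t$ is increased.

We say that a variety is covered by curves with some property if
such a curve passes through its general point. A pseudo-effective
divisor cannot be negative on curves that cover the variety.

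\begin{remark}
\label{remark:push} Let $f:W\to Y$ be a birational morphism of
normal varieties with $W$ smooth. Let $D$ be a $\QQ$-Cartier divisor
on $Y$, and let $E$ be an $f$-exceptional $\QQ$-divisor. If
$f^{*}D+E$ is pseudo-effective, then so is $D$. Indeed, for every
ample $\QQ$-divisor $A$ on $Y$ the divisor $f^{*}(D+A)+E$ is big.
Hence its push forward $D+A$ is $\QQ$-linearly equivalent to an
effective divisor.
\end{remark}

\section{The theorem of Pukhlikov.}
\label{section:Pukhlikov}

Let us call a hypersurface $F\subset\PP^{n}$ of degree $n$
\emph{good} if it is a normal variety with terminal singularities,
and the following holds for every integer $\alpha\geqslant 1$:
\begin{itemize}
\item the pair $(F,\frac{1}{\alpha}M)$ is log canonical for every $M\in|\OO_{F}(\alpha)|$;
\item the pair $(F,\frac{1}{\alpha}\MM)$ is canonical for every mobile $\MM\subset|\OO_{F}(\alpha)|$.
\end{itemize}
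The next result is contained in Theorem~4 of \cite{Pu15}.

\begin{theorem}
\label{theorem:Pukhlikov} For $n\geqslant 10$, the hypersurfaces
that are not good lie in a closed subset of $|\OO_{\PP^{n}}(n)|$ of
codimension at least $\frac{1}{2}(n-7)(n-6)-5$.
\end{theorem}

Let $S$ be a smooth variety, $R$ be a divisor on $S$, and $L$ be
the hyperplane class of $\PP^{n}$, where $n\geqslant 10$. Let
$X\subset\PP^{n}\times S$ be a member of $|nL+R|$ such that every
fiber $F_{s}$ of the projection $\pi:X\to S$ is a good
hypersurface. Consider a mobile linear system
$$
\MM\subset\big|\alpha L+\pi^{*}B\big|
$$
on $X$, where $\alpha\geqslant 1$ and $B$ is a divisor on $S$.

Since $H^{1}(F_{s},\OO(\alpha))=0$, the sheaf
$\mathcal{E}=\pi_{*}\OO_{X}(\alpha L)$ is locally free and commutes
with base change. The system $\MM$ is given by a subspace $V\subset
H^{0}(S,\mathcal{E}(B))$. Let $\mathfrak{a}\subset\OO_{S}$ be the
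image of the induced map
$$
V\otimes\mathcal{E}^{\vee}(-B)\longrightarrow\OO_{S}.
$$
The zeros of $\mathfrak{a}$ are the points $s$ such that $F_{s}$
lies in the base locus of $\MM$. They form a set of codimension at
least $2$, because $\MM$ is mobile.

Let $\sigma:S^{+}\to S$ be any birational morphism such that $S^{+}$
is smooth and $\mathfrak{a}\cdot\OO_{S^{+}}=\OO_{S^{+}}(-G)$ for an
effective divisor $G$. Put
$$
X^{+}=X\times_{S}S^{+},\qquad N=\sigma^{*}B-G,\qquad D=K_{S^{+}}+\sigma^{*}R+\frac{1}{\alpha}N,
$$
and let $\pi_{+}:X^{+}\to S^{+}$ be the projection. It is flat with
good fibers, so $X^{+}$ is a normal Gorenstein variety. After
division by the equation of $G$, the elements of $V$ become sections
of $\sigma^{*}\mathcal{E}(N)$ without common zeros. Therefore the
proper transform $\MM^{+}$ of $\MM$ is a subsystem of $|\alpha
L+\pi_{+}^{*}N|$ whose base locus contains no fiber of $\pi_{+}$.
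Adjunction gives
\begin{equation}
\label{equation:descent}
K_{X^{+}}+\frac{1}{\alpha}\MM^{+}\sim_{\QQ}\pi_{+}^{*}D.
\end{equation}

The following two lemmas are variants of the arguments in \S 1 and
Remark~0.1 of \cite{Pu15}.

\begin{lemma}
\label{lemma:canonical} The pair $(X^{+},\frac{1}{\alpha}\MM^{+})$
is canonical.
\end{lemma}

\begin{proof}
Let $E$ be an exceptional divisor over $X^{+}$, let $a(E)$ be its
discrepancy, and let $\Omega\subset S^{+}$ be the image of its
center. We have to check that
$a(E)\geqslant\frac{1}{\alpha}\mathrm{ord}_{E}(\MM^{+})$.

Suppose that $\Omega=S^{+}$. Take a resolution of $X^{+}$ and
$\MM^{+}$ that contains $E$, and restrict it to a general fiber $F$
of $\pi_{+}$. The system $\MM^{+}\vert_{F}$ is mobile, and $E$ cuts
out exceptional divisors over $F$ with the same discrepancy and the
same multiplicity of the linear system. The inequality follows,
because $F$ is good.

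Suppose that $\Omega\ne S^{+}$. Choose a smooth point $s$ of
$\Omega$, and local parameters $u_{1},\ldots,u_{m}$ on $S^{+}$ at
$s$ such that $u_{1}$ vanishes on $\Omega$. Let $F$ be the fiber
over $s$. In a neighborhood of $F$, put
$$
X_{j}=\{u_{1}=\cdots=u_{j}=0\}\subset X^{+}.
$$
Each $X_{j}$ is flat over a smooth base and has good fibers, so it
is normal and Gorenstein. Choose $M\in\MM^{+}$ that does not contain
$F=X_{m}$, and a rational number $0<c<1/\alpha$. Then
$(F,cM\vert_{F})$ is klt, since $F$ is good. We apply inversion of
adjunction (Theorem~5.50 in \cite{KoMo98}) successively along the
chain
$$
X_{m}\subset X_{m-1}\subset\cdots\subset X_{1}\subset X^{+}.
$$
It shows that $(X^{+},X_{1}+cM)$ is plt near $F$. The center of $E$
meets $F$ and is locally contained in the Cartier divisor $X_{1}$.
Hence
$$
a(E)-c\,\mathrm{ord}_{E}(M)>\mathrm{ord}_{E}(X_{1})-1\geqslant 0.
$$
It remains to let $c$ tend to $1/\alpha$.
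\end{proof}

\begin{lemma}
\label{lemma:nef} The divisor
$\frac{1}{\alpha}N+\frac{1}{n}\sigma^{*}R$ is nef.
\end{lemma}

\begin{proof}
Let $C\subset S^{+}$ be an irreducible curve. Then
$X_{C}=\pi_{+}^{-1}(C)$ is irreducible, and a general $M\in\MM^{+}$
does not contain it. Since $L$ is free, a computation on
$\PP^{n}\times C$ gives
$$
0\leqslant L^{n-1}\cdot M\cdot X_{C}=L^{n-1}\cdot(\alpha L+N)\cdot(nL+\sigma^{*}R)=\big(nN+\alpha\sigma^{*}R\big)\cdot C.
$$
\end{proof}

\section{A Lefschetz type lemma.}
\label{section:Lefschetz}

Let $\sigma:S^{+}\to S$ be a birational morphism of smooth
varieties, $H$ be a very ample divisor on $S$, and $P$ be a nef
$\QQ$-divisor on $S^{+}$. Suppose that the divisor
$$
D=K_{S^{+}}+\sigma^{*}H+P
$$
is not pseudo-effective.

\begin{lemma}
\label{lemma:Lefschetz} At least one of the following statements is
true.
\begin{itemize}
\item[(A)] The variety $S^{+}$ is covered by irreducible curves $C$
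with $K_{S^{+}}\cdot C=-2$, $\sigma^{*}H\cdot C=1$ and $D\cdot C<0$.
\item[(B)] We have $\dim S\geqslant 2$, and there is a finite set
$\Sigma\subset S$ with the following property. For every effective
ample divisor $Y\subset S$ disjoint from $\Sigma$, some irreducible
component of $\sigma^{-1}(Y)$ is covered by curves on which $D$ is
negative.
\end{itemize}
\end{lemma}

The lemma is a birational relative of the comparison of extremal
rays of a variety and of its ample divisor (see \cite{Wi91}). Its
proof occupies the remainder of this section. We follow a mobile
linear system through the minimal model program, a device used in
\cite{Al94} and \cite{Me02}.

Choose an ample $\QQ$-divisor $A$ on $S^{+}$ such that $D+A$ is not
pseudo-effective. The divisor $\sigma^{*}H+P+A$ is ample, so it is
$\QQ$-linearly equivalent to a boundary $\Delta$ with
$(S^{+},\Delta)$ klt. By Corollary~1.3.3 of \cite{BCHM}, there is a
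$(K_{S^{+}}+\Delta)$-minimal model program $S^{+}\dasharrow S'$ that
ends with a fibration
$$
\tau:S'\longrightarrow Z.
$$
Here $S'$ is $\QQ$-factorial, $\dim Z<\dim S'$, the relative Picard
rank is $1$, and $-(D'+A')$ is $\tau$-ample, where a prime denotes
the push forward of a divisor to $S'$. The push forward of a big
divisor is big, and therefore $\tau$-ample. In particular, $A'$ and
$-D'$ are $\tau$-ample.

\begin{lemma}
\label{lemma:codimension-3} The induced map $\psi:S'\dasharrow S$ is
regular outside a closed subset of codimension at least $3$.
\end{lemma}

\begin{proof}
Take a common resolution $p:U\to S^{+}$ and $q:U\to S'$. Let $E_{j}$
be the $q$-exceptional prime divisors. They include all
$p$-exceptional divisors. Let $H$ be general in its linear system,
and let $H'$ be the push forward of $\sigma^{*}H$. Write
$$
K_{U}=q^{*}K_{S'}+\sum a_{j}E_{j}=p^{*}K_{S^{+}}+\sum b_{j}E_{j},
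$$
$$
p^{*}\sigma^{*}H=q^{*}H'-\sum h_{j}E_{j},\qquad p^{*}(P+A)=q^{*}(P'+A')-\sum c_{j}E_{j},
$$
$$
p^{*}(D+A)=q^{*}(D'+A')+\sum d_{j}E_{j}.
$$
Then $h_{j}\geqslant 0$ and $c_{j}\geqslant 0$ by the negativity
lemma (Lemma~3.39 in \cite{KoMo98}). We have $b_{j}\geqslant 0$, with
strict inequality if $E_{j}$ is $p$-exceptional. By Lemma~3.38 in
\cite{KoMo98} we have $d_{j}\geqslant 0$, with strict inequality if
$E_{j}$ is not $p$-exceptional. Thus
$$
a_{j}=h_{j}+c_{j}+b_{j}+d_{j}>h_{j}\geqslant 0.
$$

We may choose $U$ to contain any given exceptional divisor over
$S'$. Hence $S'$ is terminal, and so it is smooth in codimension
$2$. Let $\Lambda\subset S'$ be a subvariety of codimension $2$, and
let $E_{j}$ be the divisor obtained by blowing up its generic point.
Then $a_{j}=1$, and $h_{j}=\mathrm{mult}_{\Lambda}(H')$ is an
integer, so $h_{j}=0$. Therefore the linear system that defines
$\psi$ is free at the generic point of $\Lambda$.
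\end{proof}

Fix a common resolution $U$ as above. Let $\Xi\subset S'$ be the
closed set over which $q$ is not an isomorphism. It has codimension
at least $2$. The exceptional locus of $p$ is a union of divisors,
and they are all $q$-exceptional. So we can identify
$S'\setminus\Xi$ with an open subset of $S^{+}$. Every complete
curve $C\subset S'\setminus\Xi$ that is contracted by $\tau$
satisfies
\begin{equation}
\label{equation:negative}
D\cdot C=D'\cdot C<0.
\end{equation}

Put $f=\dim S'-\dim Z$. Suppose first that $f=1$. A general fiber
$C$ of $\tau$ is a smooth curve disjoint from $\Xi$. It has
$K_{S^{+}}\cdot C<0$ by~\eqref{equation:negative}, and hence
$K_{S^{+}}\cdot C=-2$. The number $\sigma^{*}H\cdot C$ is a positive
integer, and it is smaller than $2$ by~\eqref{equation:negative}.
This gives (A).

Now suppose that $f\geqslant 2$. By
Lemma~\ref{lemma:codimension-3}, each component of $\Xi$ of
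codimension $2$ contains a point at which $\psi$ is regular. Pick
one such point on each of these components, and let $\Sigma\subset
S$ be the set of their images.

Let $Y$ be an effective ample divisor disjoint from $\Sigma$, and
let $Y'$ be the push forward of $\sigma^{*}Y$ to $S'$. The map
$\psi$ sends $Y'$ into $Y$ wherever it is regular. Hence $Y'$
contains none of the chosen points, and
$$
\dim\big(Y'\cap\Xi\big)\leqslant\dim S'-3.
$$
Since $\sigma^{*}Y$ is big, the divisor $Y'$ is $\tau$-ample. Thus
some component $Y_{1}'$ of $Y'$ dominates $Z$. A general fiber of
$Y_{1}'\to Z$ has pure dimension $f-1$, and it meets $\Xi$ in a set
of dimension at most $f-3$. Cutting these fibers by $f-2$ general
hyperplanes, we get curves that cover $Y_{1}'$ and are disjoint from
$\Xi$. The proper transform of $Y_{1}'$ on $S^{+}$ is a component of
$\sigma^{-1}(Y)$, so (B) follows from~\eqref{equation:negative}.
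Lemma~\ref{lemma:Lefschetz} is proved.

\section{Induction on the number of factors.}
\label{section:induction}

We use the notation of Section~\ref{section:introduction}, but now
we allow $k=0$. Let $X\subset\mathbf{P}$ be a smooth irreducible
member of~\eqref{equation:class} of positive dimension. In place of
generality we assume that
\begin{itemize}
\item all fibers of all the projections $\pi_{i}$ are good hypersurfaces;
\item the divisor $(K_{T}+Q)\vert_{X}$ is $\QQ$-linearly equivalent to an effective divisor.
\end{itemize}
Let $\MM$ be a mobile linear system on $X$ such that
\begin{equation}
\label{equation:M}
\MM\sim\sum_{i=1}^{k}\alpha_{i}L_{i}+\sum_{j=1}^{e}\beta_{j}H_{j}+B_{T},
\end{equation}
where $\alpha_{i}$ and $\beta_{j}$ are integers, and $B_{T}$ is a
divisor on $T$.

\begin{lemma}
\label{lemma:main} Suppose that $\beta_{j}\geqslant 0$ for all $j$.
Let $t\geqslant 0$ be a rational number such that
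$t\alpha_{i}\geqslant 1$ for all $i$. Then the pair $(X,t\MM)$ is
pseudo-effective.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then
$K_{X}\sim(K_{T}+Q)\vert_{X}$ is pseudo-effective, and the assertion
is clear.

Let $k\geqslant 1$. We may assume that $\alpha=\alpha_{1}$ is the
smallest of the $\alpha_{i}$, and that $t=1/\alpha$. Put $n=n_{1}$
and $S=S_{1}$, and consider the divisors
$$
R=\sum_{i=2}^{k}n_{i}L_{i}+2\sum_{j=1}^{e}H_{j}+Q,\qquad H=\sum_{i=2}^{k}L_{i}+\sum_{j=1}^{e}H_{j}+H_{T}
$$
on $S$. Then $H$ is very ample and $R-2H$ is nef. We apply the
construction of Section~\ref{section:Pukhlikov} to $\pi_{1}$ and
$\MM$. Let $p:W\to X^{+}$ be a resolution on which $\MM_{W}$ is
free. By~\eqref{equation:descent} and Lemma~\ref{lemma:canonical},
\begin{equation}
\label{equation:W}
K_{W}+\frac{1}{\alpha}\MM_{W}\sim_{\QQ}p^{*}\pi_{+}^{*}D+E,
\end{equation}
where $E$ is effective and $p$-exceptional. So it is enough to prove
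that $D$ is pseudo-effective. Assume that it is not. In particular,
$S$ is not a point. We have $D=K_{S^{+}}+\sigma^{*}H+P$, where
$$
P=\Big(\frac{1}{\alpha}N+\frac{1}{n}\sigma^{*}R\Big)+\sigma^{*}\Big(\frac{n-1}{n}R-H\Big)
$$
is nef by Lemma~\ref{lemma:nef}. Hence Lemma~\ref{lemma:Lefschetz}
applies.

Suppose that (A) holds, and let $C$ be one of its curves through a
general point of $S^{+}$. By Lemma~\ref{lemma:nef},
$$
0>D\cdot C\geqslant-2+\frac{n-1}{n}\,\sigma^{*}R\cdot C,
$$
so that $\sigma^{*}R\cdot C\leqslant 2$. Since $\sigma^{*}H\cdot
C=1$, exactly one summand of $H$ has degree $1$ on $C$, and the
others have degree $0$. This summand is not $L_{i}$, because
$n_{i}\geqslant 10$. It is not $H_{T}$, because $Q-3H_{T}$ is nef.
So it is some $H_{j}$, and $\sigma(C)$ is a general fiber of the
projection of $S$ that forgets the $j$-th copy of $\PP^{1}$. Such a
fiber misses the zeros of $\mathfrak{a}$, which have codimension at
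least $2$. Thus $G\cdot C=0$ and $N\cdot C=\beta_{j}$. We get
$$
D\cdot C=-2+2+\frac{\beta_{j}}{\alpha}\geqslant 0,
$$
a contradiction.

Therefore (B) holds. Take a general point $x\in\PP^{n}$, and let
$$
Y=\big\{s\in S\ \big\vert\ x\in F_{s}\big\}\in|R|
$$
be the fiber of $X\to\PP^{n}$ over $x$. It is smooth by generic
smoothness. It is irreducible, because $R$ is ample and $\dim
S\geqslant 2$. It is disjoint from $\Sigma$, because $x$ lies on none
of the finitely many hypersurfaces $F_{s}$ with $s\in\Sigma$. The
preimage $Y^{+}=\sigma^{-1}(Y)$ is a general fiber of
$X^{+}\to\PP^{n}$. Hence $Y^{+}$ is normal and birational to $Y$. In
particular, it is irreducible, and (B) implies that
$D\vert_{Y^{+}}$ is not pseudo-effective.

On the other hand, the hypersurface $Y\subset S$ satisfies the
assumptions of this section with $k-1$ in place of $k$. Indeed, the
fibers of its projections are fibers of $\pi_{2},\ldots,\pi_{k}$,
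and a general fiber of $X\to\PP^{n}$ is not contained in the support
of a given effective divisor on $X$. The system $\MM\vert_{Y}$ is
mobile, and its class is given by~\eqref{equation:M} without the
term $\alpha_{1}L_{1}$. Since $\alpha_{i}\geqslant\alpha$, the pair
$(Y,\frac{1}{\alpha}\MM\vert_{Y})$ is pseudo-effective by induction.

Let $W_{x}$ be the fiber of $W\to\PP^{n}$ over $x$. It is a
resolution of $Y^{+}$ and of $Y$. We have
$K_{W}\vert_{W_{x}}\sim K_{W_{x}}$, the free system
$\MM_{W}\vert_{W_{x}}$ is the proper transform of $\MM\vert_{Y}$,
and $E\vert_{W_{x}}$ is exceptional over $Y^{+}$. So the restriction
of~\eqref{equation:W} to $W_{x}$ is pseudo-effective. Then
$D\vert_{Y^{+}}$ is pseudo-effective by Remark~\ref{remark:push},
and this contradicts (B).
\end{proof}

\section{The proofs of Theorems~\ref{theorem:main} and \ref{theorem:criterion}.}
\label{section:proof}

Let $X$ be a general member of~\eqref{equation:class}, where
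$k\geqslant 1$ and~\eqref{equation:bound} holds. It has the
following properties.
\begin{itemize}
\item The variety $X$ is smooth.
\item All fibers of all the projections $\pi_{i}$ are good.
\item If the equation of $X$ is written as $au^{2}+buv+cv^{2}$,
where $(u:v)$ are coordinates on one of the copies of $\PP^{1}$,
then the locus $a=b=c=0$ has codimension $3$ in the product of the
remaining factors.
\end{itemize}
The first and the third properties follow from Bertini's theorem.
For the second, note that $Q$ is base point free. So for every $s\in
S_{i}$ the restriction of equations to $\PP^{n_{i}}\times\{s\}$ is a
surjective linear map onto $H^{0}(\PP^{n_{i}},\OO(n_{i}))$. By
Theorem~\ref{theorem:Pukhlikov} and~\eqref{equation:bound}, the
equations whose restriction is zero or belongs to the closed set of
that theorem have codimension greater than $\dim S_{i}$. Hence a
general equation has a good fiber over every point of $S_{i}$.

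By the Lefschetz theorem $\mathrm{Pic}(X)=\mathrm{Pic}(\mathbf{P})$.
So every $\pi_{i}$ is a Mori fiber space, and the class of every
mobile linear system $\MM$ on $X$ has the form~\eqref{equation:M}.
Restriction to a general fiber of $\pi_{i}$ shows that
$\alpha_{i}\geqslant 0$, and that $\alpha_{i}=0$ only if the map
given by $\MM$ factors through $\pi_{i}$.

We untwist linear systems in the same way as on Calabi--Yau
varieties of Wehler type (cf.\ \cite{CaOg15}).

\begin{lemma}
\label{lemma:untwisting} For every mobile linear system on $X$, its
proper transform by a suitable element of $\Gamma$ has
$\beta_{j}\geqslant 0$ for all $j$.
\end{lemma}

\begin{proof}
The projection that forgets the $j$-th copy of $\PP^{1}$ is a finite
double cover outside the locus $a=b=c=0$. The preimage of this locus
has codimension $2$ in $X$, so $\iota_{j}$ is an isomorphism in
codimension one. It fixes the classes that come from the other
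factors. The divisor $v=0$ and its image under $\iota_{j}$ add up to
the divisor $a=0$, so
\begin{equation}
\label{equation:involution}
\iota_{j}^{*}H_{j}\sim-H_{j}+\sum_{i=1}^{k}n_{i}L_{i}+2\sum_{l\ne j}H_{l}+Q.
\end{equation}
If $\beta_{j}<0$, then $\iota_{j}$ replaces $\alpha_{1}$ by the
smaller integer $\alpha_{1}+n_{1}\beta_{j}$. This can happen only
finitely many times, since $\alpha_{1}$ stays nonnegative.
\end{proof}

Suppose that $K_{T}+Q$ is pseudo-effective. Since $Q$ is ample, the
divisor $K_{T}+Q$ is $\QQ$-linearly equivalent to an effective one by
the nonvanishing theorem of \cite{BCHM}. The variety $X$ maps onto
$T$, so it satisfies the assumptions of
Section~\ref{section:induction}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}(1)]
We may assume that $\dim Z>0$. Let $\MM$ be the proper transform of a
very ample linear system on $Z$. By Lemma~\ref{lemma:untwisting}, we
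can compose $\phi$ with an element of $\Gamma$ and assume that all
$\beta_{j}\geqslant 0$. If all $\alpha_{i}\geqslant 1$, then
$K_{W}+\MM_{W}$ is pseudo-effective by Lemma~\ref{lemma:main}, where
$W$ is a resolution of $\phi$. But $W$ is covered by free rational
curves that lie in the fibers of $W\to Z$, and $K_{W}+\MM_{W}$ is
negative on them. Hence $\alpha_{i}=0$ for some $i$, and $\phi$
factors through $\pi_{i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(2)]
We adapt the proof of the Noether--Fano inequality in \cite{Co95}.
Let $\tau:X'\to Z$ be a Mori fiber space, and let $\chi:X\dasharrow
X'$ be a birational map. Choose an integer $\mu\geqslant 1$ and a
very ample divisor $A$ on $Z$ such that $\MM'=|-\mu
K_{X'}+\tau^{*}A|$ is very ample. Let $\MM$ be its proper transform
on $X$. After composing $\chi$ with an element of $\Gamma$, we have
$\beta_{j}\geqslant 0$ for all $j$. All the $\alpha_{i}$ are
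positive, because $\MM$ gives a birational map. Let
$\alpha=\alpha_{i}$ be the smallest of them, and put $\pi=\pi_{i}$.

Take a common resolution $p:W\to X$ and $q:W\to X'$. Then
\begin{equation}
\label{equation:NF}
K_{W}+\frac{1}{\mu}\MM_{W}\sim_{\QQ}\frac{1}{\mu}q^{*}\tau^{*}A+E,
\end{equation}
where $E$ is effective. The support of $E$ is the whole exceptional
locus of $q$, since $X'$ is terminal and $\QQ$-factorial.

Let $C$ be a general complete intersection curve in a general fiber
of $\pi$, and let $C'$ be such a curve in a general fiber of $\tau$.
The morphisms $p$ and $q$ are isomorphisms over neighborhoods of $C$
and $C'$ respectively, so we regard both as curves on $W$. Each of
these two families of curves covers $W$, and
$$
\MM_{W}\cdot C=-\alpha K_{W}\cdot C>0,\qquad \MM_{W}\cdot C'=-\mu K_{W}\cdot C'>0.
$$
Intersecting~\eqref{equation:NF} with $C$, we get
$\alpha\geqslant\mu$. The divisor $K_{W}+\frac{1}{\alpha}\MM_{W}$ is
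pseudo-effective by Lemma~\ref{lemma:main}. Intersecting it with
$C'$, we get $\mu\geqslant\alpha$. Thus $\alpha=\mu$, and the
divisor~\eqref{equation:NF} has degree zero on $C$. So the curve
$q(C)$ is contracted by $\tau$, and $C$ is disjoint from the
exceptional locus of $q$. In particular, $\tau\circ\chi$ contracts a
general fiber of $\pi$. Since $\tau$ has relative Picard rank $1$,
we also obtain, for every divisor $\Theta$ on $W$, the implication
\begin{equation}
\label{equation:implication}
\Theta\cdot C=0\ \Longrightarrow\ q_{*}\Theta\cdot q(C)=0\ \Longrightarrow\ \Theta\cdot C'=0.
\end{equation}

Apply~\eqref{equation:implication} to the pull back of an ample
divisor on $S_{i}$. It shows that $\pi\circ\chi^{-1}$ contracts a
general fiber of $\tau$. Hence $\chi$ induces a birational map
$S_{i}\dasharrow Z$.

Let $\Theta\subset W$ be a prime divisor that dominates $S_{i}$, and
so dominates $Z$. It is $p$-exceptional if and only if $\Theta\cdot
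C=0$, and it is $q$-exceptional if and only if $\Theta\cdot C'=0$.
The first condition implies the second
by~\eqref{equation:implication}. The second implies the first,
because $C$ misses the exceptional locus of $q$. So $\chi$ is an
isomorphism in codimension one between the generic fibers of $\pi$
and $\tau$. It therefore identifies their anticanonical rings. Both
generic fibers are normal Fano varieties, so $\chi$ induces an
isomorphism between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(3)]
Let $\chi\in\mathrm{Bir}(X)$. By part (2), after composing $\chi$
with an element of $\Gamma$, we may assume that it induces a
birational map $g:S\dasharrow S'$ and an isomorphism of the generic
fibers over $S$ and $S'$, where $S=S_{i}$ for some $i$, and
$S'=S_{1}$. In particular, $n_{i}=n_{1}=n$. We show that $\chi$ is
biregular.

Write the source of $\chi$ as $X\in|nL+R|$ in $\PP^{n}\times S$, and
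its target as $X'\in|nL'+R'|$ in $\PP^{n}\times S'$. The divisors $R$
and $R'$ are ample. Let $\MM$ be the proper transform of $|L'|$ on
$X$, and $\MM'$ be the proper transform of $|L|$ on $X'$. Both have
$\alpha=1$ in the notation of Section~\ref{section:Pukhlikov}.
Choose a smooth variety $S^{+}$ with birational morphisms
$\sigma:S^{+}\to S$ and $\sigma'=g\circ\sigma:S^{+}\to S'$ that make
the ideals $\mathfrak{a}$ of both systems invertible. We obtain
varieties $X^{+}$ and $X'^{+}$ over $S^{+}$, and divisors $N$ and
$N'$ on $S^{+}$. Let $p:W\to X^{+}$ and $q:W\to X'^{+}$ be a common
resolution, and let $h:W\to S^{+}$ be the projection.

By Lemma~\ref{lemma:canonical}, both the pair $(X^{+},\MM^{+})$ and
the variety $X'^{+}$ are canonical. Computing $K_{W}+q^{*}L'$ in two
ways, we get
$$
h^{*}\big(K_{S^{+}}+\sigma^{*}R+N\big)+E\sim h^{*}\big(K_{S^{+}}+\sigma'^{*}R'\big)+E',
$$
where $E$ is effective and $p$-exceptional, and $E'$ is effective
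and $q$-exceptional. The negativity lemma, applied to $p$ and to
$q$, gives $E=E'$. Hence $\sigma^{*}R+N\equiv\sigma'^{*}R'$. By
symmetry $\sigma'^{*}R'+N'\equiv\sigma^{*}R$, so that $N+N'\equiv 0$.

Let $\Theta$ and $\Theta'$ be the fixed parts of $p^{*}\MM^{+}$ and
$q^{*}\MM'^{+}$. Then
$$
p^{*}L+h^{*}N\sim q^{*}L'+\Theta,\qquad q^{*}L'+h^{*}N'\sim p^{*}L+\Theta'.
$$
Adding these relations, we get $\Theta+\Theta'\equiv 0$, so that
$\Theta=\Theta'=0$. Thus $\MM^{+}$ and $\MM'^{+}$ are free, and
$\chi$ induces an isomorphism $X^{+}\cong X'^{+}$ over $S^{+}$. It
identifies $L'$ with $L+\pi_{+}^{*}N$. Taking direct images, we see
that $\OO_{S^{+}}(N)^{\oplus(n+1)}$ is a trivial bundle. So both $N$
and $-N$ have sections, and $N\sim 0$. Consequently the isomorphism
is the restriction of $\theta\times\mathrm{id}_{S^{+}}$ for some
$\theta\in\mathrm{Aut}(\PP^{n})$.

Let $c:S\to|\OO_{\PP^{n}}(n)|$ and $c':S'\to|\OO_{\PP^{n}}(n)|$ be
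the morphisms that send a point to the fiber over it. They are
finite, because the hyperplane class pulls back to $R$ and $R'$. We
have just shown that
$$
c'\circ\sigma'=\theta_{*}\circ c\circ\sigma.
$$
By uniqueness of the Stein factorization, $g$ is an isomorphism.
Hence $\chi=(\theta\times g)\vert_{X}$ is biregular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
If $K_{T}+Q$ is pseudo-effective, then $\pi_{1}$ is the only Mori
structure by Theorem~\ref{theorem:main}. Suppose that it is not.
Apply Lemma~\ref{lemma:Lefschetz} with $S^{+}=S=T$, $H=H_{T}$ and
$P=Q-H_{T}$. Case (A) is impossible, since its curves would satisfy
$(K_{T}+Q)\cdot C\geqslant-2+3>0$. So (B) holds.

As in the proof of Lemma~\ref{lemma:main}, a general fiber $Y$ of
$X\to\PP^{n_{1}}$ is a smooth irreducible member of $|Q|$ that is
disjoint from $\Sigma$. Hence $K_{Y}\sim(K_{T}+Q)\vert_{Y}$ is not
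pseudo-effective. By Corollary~1.3.3 of \cite{BCHM}, some minimal
model program for $X$ over $\PP^{n_{1}}$ ends with a Mori fiber
space. Its fibers are contracted by the map to $\PP^{n_{1}}$, and
the fibers of $\pi_{1}$ are not. So $X$ has a second Mori structure.
\end{proof}

\end{document}
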